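\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,tabularx}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimax Additive Functional Estimation with Slow Divergence Speed:\\ A Short Proof from One Chebyshev Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider estimating $\theta(P;\phi)=\sum_{i=1}^k\phi(p_i)$ from $n$ independent draws from $P=(p_1,\dots,p_k)$, when $\phi$ has divergence speed $p^\alpha$ in the sense of Fukuchi and Sakuma. We give a short proof that the minimax squared error has order $\frac{\min\{k,n\ln n\}^2}{(n\ln n)^{2\alpha}}+\frac1n$ for $\alpha\in(1,3/2)$. This is their theorem when $k\lesssim n\ln n$. For larger alphabets their statement is false, and the formula above corrects it. Two derivatives of $\phi$ suffice in place of six. Both bounds come from the fact that the Chebyshev coefficients of $p^\alpha$ are eventually positive and of order $m^{-1-2\alpha}$. The proof needs no Poisson sampling, sample splitting or theory of best approximation. We also recover the rate $\frac1n$ for $\alpha\in[3/2,2]$.
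\end{abstract}

\section{Introduction}

Let $\M_k$ be the set of probability vectors $P=(p_1,\dots,p_k)$, and let $\phi:[0,1]\to\R$ be continuous. We observe independent draws $X_1,\dots,X_n$ from an unknown $P\in\M_k$ and want to estimate the \emph{additive functional}
\[
 \theta(P)=\theta(P;\phi)=\sum_{i=1}^k\phi(p_i).
\]
The basic example is the power sum $F_\alpha(P)=\sum_ip_i^\alpha$, which determines the R\'enyi entropy. The difficulty of the problem is measured by the minimax risk
\[
 R^*(n,k;\phi)=\inf_{\hat\theta}\sup_{P\in\M_k}\E_P\big[(\hat\theta-\theta(P))^2\big].
\]
Here $\hat\theta$ is any function of the sample. By sufficiency, one gets the same value from functions of the counts $N_i=\#\{j:X_j=i\}$. Since draws can be discarded, $R^*$ is nonincreasing in $n$.

Fukuchi and Sakuma~\cite{FS} describe $R^*$ in terms of the growth of a derivative of $\phi$ at the origin.

\begin{definition}[Divergence speed~\cite{FS}]\label{def:speed}
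Let $\phi$ be continuous on $[0,1]$ and $\ell$ times differentiable on $(0,1)$. Its \emph{$\ell$th divergence speed is $p^\alpha$} if, for some $W>0$ and $c,c'\ge0$,
\[
 Wp^{\alpha-\ell}-c'\le|\phi^{(\ell)}(p)|\le Wp^{\alpha-\ell}+c\qquad(0<p<1).
\]
\end{definition}

Their main theorem concerns $\ell=6$ and $\alpha\in(1,3/2)$, and a second, easier theorem concerns $\ell=2$ and $\alpha\in[3/2,2]$. Our purpose is to determine these rates by a short, self-contained argument.

\subsection{Related Work}

The standard method is due to Jiao, Venkat, Han and Weissman~\cite{JVHW} and to Wu and Yang~\cite{WY}, building on~\cite{LNS,CL}. One passes to Poisson counts and uses half of the data to label each symbol as rare or frequent. Rare symbols receive an unbiased estimator of a best approximating polynomial, and frequent symbols receive a corrected plugin estimator. For the lower bound, one shows that two priors with matching moments cannot be tested apart. For $F_\alpha$ with $\alpha\in(1,3/2)$ and $k\gtrsim n\ln n$, this gives the rate $(n\ln n)^{2-2\alpha}$~\cite{JVHW}. The plugin estimator of $F_\alpha$ is analyzed in~\cite{JVHW2}.

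The proof in~\cite{FS}, and in the longer version~\cite{FS2}, follows this method. It adds a fourth order bias correction, Hermite interpolation and the converse theorem of Ditzian and Totik. In recent work on R\'enyi entropy, Wang~\cite{Wang} obtains the bias bound $k/(n\ln n)^\alpha$ for $F_\alpha$ and constructs explicit moment-matching priors by Lagrange interpolation. That work retains Poisson sampling, the two classes of symbols and the testing argument.

Our upper bound has different precedents. In Gaussian noise, Lepski, Nemirovski and Spokoiny~\cite{LNS} truncate a Fourier series and estimate each term without bias. For binomial mixtures, Vinayak, Kong, Valiant and Kakade~\cite{VKVK} approximate a Lipschitz function on all of $[0,1]$ by a Chebyshev sum of degree $d$, and bound its Bernstein coefficients by $\sqrt d\,(n+1)e^{d^2/n}$. This is the closest antecedent of our estimator, although the polynomial prefactor would be too costly here. Related coefficient bounds appear in~\cite{HS,ZA}, and a truncated Chebyshev series is used for von Neumann entropy in~\cite{CGW}. We avoid the prefactor through the classical diagonalization of the Bernstein--Durrmeyer operator~\cite{Der,BX}, which is also the beta--binomial Gibbs sampler~\cite{DKS}.

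Our lower bound keeps the idea of moment matching from~\cite{LNS,CL}, and the use of many light symbols and one heavy symbol from~\cite{WY}. Its other two devices, Jackson's kernel and replacing one coordinate at a time, are classical.

\subsection{Our Contribution}

We simplify both halves of the proof, as summarized in Table~\ref{tbl}. First we observe that Definition~\ref{def:speed} makes $\phi$ a multiple of $p^\alpha$ plus a function with bounded second derivative. It then remains to treat $F_\alpha$, which we do from scratch.

For the upper bound, we truncate the Chebyshev series of $p^\alpha$ at a degree of order $\sqrt{n\ln n}$ and estimate the truncation without bias. All symbols are treated alike. The bias is the tail of the series, and the variance is bounded by a single inequality.

For the lower bound, we write down two densities whose difference picks out a block of the same Chebyshev coefficients. A telescoping sum then shows that every estimator with values in $[0,1]$ has large bias. We need neither a hypothesis test nor concentration of the functional under the priors.

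\begin{table}[tb]
\centering\small
\caption{Ingredients of the two proofs for $\alpha\in(1,3/2)$.}\label{tbl}
\begin{tabularx}{\textwidth}{l|XX}
\hline
 & Fukuchi and Sakuma~\cite{FS} & this paper\\
\hline
hypothesis & $\ell=6$ & any $\ell\ge2$\\
model & Poisson counts, split sample & the original sample\\
estimator & threshold, best polynomial, smoothed fourth order correction & one truncated series\\
priors & duality, direct and converse approximation theorems & two explicit densities\\
lower bound & testing over approximate probability vectors & telescoping the bias\\
\hline
\end{tabularx}
\end{table}

\noindent\textbf{Notations.}
We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$, where $C$ may depend on $\alpha$ and the function being estimated, but not on $n$, $k$ or $P$. The threshold in ``for large $n$'' has the same dependence. We write $a\asymp b$ if $a\lesssim b\lesssim a$, and $a\wedge b=\min\{a,b\}$. The \emph{risk} of an estimator is its largest mean squared error over $\M_k$.

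\section{Preliminaries}

\subsection{Two Concentration Inequalities}

We quote two textbook facts~\cite{BLM}. The bounded differences inequality says that a function of $n$ independent variables, which moves by at most $c$ when one variable is changed, has variance at most $nc^2/4$. Changing one draw moves at most two counts, each by one. Hence, for any $g:\{0,\dots,n\}\to\R$,
\begin{equation}\label{eq:var}
 \Var\Big[\sum_{i=1}^kg(N_i)\Big]\le n\max_{0\le j<n}|g(j+1)-g(j)|^2.
\end{equation}
Hoeffding's inequality says that a sum of at most $r$ independent variables in $[0,\Delta]$ exceeds its mean by $\tau>0$ or more with probability at most $\exp(-2\tau^2/(r\Delta^2))$.

\subsection{Chebyshev Series}

Put $p=\sin^2(t/2)$ with $t\in[0,\pi]$, and define $T_m(p)=\cos mt$. Since $\cos t=1-2p$, this is a polynomial of degree $m$ in $p$. When $t$ is uniform, $p$ has the law $\rho=\mathrm{Beta}(\frac12,\frac12)$. Thus the $T_m$ are orthogonal for $\ip fg=\int fg\,d\rho$. From $T_m(0)=1$ and $T_m'(p)=-2m\sin(mt)/\sin t$ we get
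\begin{equation}\label{eq:T}
 |T_m'(p)|\le2m^2,\qquad|T_m(p)-1|\le2(1\wedge m^2p).
\end{equation}

\begin{lemma}\label{lem:series}
Let $\alpha\in(1,2)$ and $a_m=\ip{p^\alpha}{T_m}$. For $m\ge2$ we have $a_m>0$ and $a_m\asymp m^{-1-2\alpha}$. Moreover,
\[
 p^\alpha=2\sum_{m\ge1}a_m\big(T_m(p)-1\big)\qquad(0\le p\le1).
\]
\end{lemma}
This classical expansion is verified in Appendix~\ref{app:series}.

\subsection{Unbiased Estimation of Chebyshev Polynomials}

For $j=0,\dots,n$, let $Y_j\sim\mathrm{Beta}(j+\frac12,n-j+\frac12)$, and set $Sf(j)=\E f(Y_j)$. This is the posterior mean of $f(p)$ under the prior $\rho$ after $j$ successes in $n$ trials. For $f=T_m$ it is unbiased up to a known factor.

\begin{lemma}\label{lem:beta}
Let $N\sim\mathrm{Binomial}(n,p)$ and $\lambda_m=\prod_{i=1}^m\frac{n-m+i}{n+i}$.
\begin{enumerate}
\item[(a)] For $1\le m\le n/2$, we have $\E[ST_m(N)]=\lambda_mT_m(p)$ and $1/\lambda_m\le e^{2m^2/n}$.
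\item[(b)] For $f\in C^1[0,1]$ and $0\le j<n$, we have $|Sf(j+1)-Sf(j)|\le\|f'\|_\infty/(n+1)$.
\end{enumerate}
\end{lemma}
The identity in (a) is the diagonalization from~\cite{BX,DKS}. Appendix~\ref{app:beta} proves both parts.

\section{Main Results}

\begin{theorem}\label{thm:main}
Let $\alpha\in(1,3/2)$, and let the $\ell$th divergence speed of $\phi$ be $p^\alpha$ for some $\ell\ge2$. For all $n,k\ge2$,
\[
 R^*(n,k;\phi)\asymp\frac{(k\wedge n\ln n)^2}{(n\ln n)^{2\alpha}}+\frac1n.
\]
\end{theorem}

Theorem~1 of~\cite{FS} takes $\ell=6$. It asserts the rate $k^2/(n\ln n)^{2\alpha}+1/n$ if $n\gtrsim k^{1/\alpha}/\ln k$, and that no consistent estimator exists otherwise. For $k\lesssim n\ln n$, this is the rate above. When $k/(n\ln n)\to\infty$, both assertions fail for every admissible $\phi$, because the risk is $O((n\ln n)^{2-2\alpha})$ for all $k$. For $\phi(p)=p^\alpha$ that bound is already in~\cite{JVHW}. The priors in~\cite{FS} give each of $k$ symbols a mean probability $\gamma$, and the necessary constraint $k\gamma\le1$ is dropped during the argument. Theorem~\ref{thm:main} therefore proves the statement of~\cite{FS} wherever it is true, and gives the correct rate elsewhere.

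\begin{theorem}\label{thm:smooth}
Let $\alpha\in[3/2,2]$, and let the second divergence speed of $\phi$ be $p^\alpha$. Let $n,k\ge2$. If $\alpha=2$, assume also that $\phi$ is not affine and $k\ge3$. Then $R^*(n,k;\phi)\asymp1/n$, and the plugin estimator attains this rate.
\end{theorem}

\begin{remark}
For $\ell=\alpha=2$, Definition~\ref{def:speed} says only that $\phi''$ is bounded. The extra assumptions exclude constant functionals, which arise for affine $\phi$, and for $\phi(p)=(p-\frac12)^3$ with $k=2$. The upper bound does not use them.
\end{remark}

\textbf{Reduction to the power sum.}
The divergence speed enters through the following lemma, proved in Appendix~\ref{app:reduce}.

\begin{lemma}\label{lem:reduce}
Let $\alpha\in(1,2)$, and let the $\ell$th divergence speed of $\phi$ be $p^\alpha$ for some $\ell\ge2$. Then $\phi(p)=Ap^\alpha+\psi(p)$, where $A\ne0$ and $\psi''$ is bounded on $(0,1)$.
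\end{lemma}

\section{Estimators and Upper Bound Analysis}

We estimate $F_\alpha$ by a truncated series, and $\theta(P;\psi)$ by the plugin estimator.

\subsection{Truncated series estimator for the power sum}

Let $\alpha\in(1,2)$ and $D=\big\lfloor\sqrt{(\alpha-1)(n\ln n)/2}\big\rfloor$. Since $\ln n\le n/2$, we have $D\le n/2$. Define
\[
 h=2\sum_{m=1}^Da_m\Big(\frac{T_m}{\lambda_m}-1\Big),\qquad\hat F=\sum_{i=1}^kSh(N_i).
\]

\begin{theorem}\label{thm:upper}
For all $n\ge2$ and $P\in\M_k$,
\[
 |\E\hat F-F_\alpha(P)|\lesssim\frac{k\wedge n\ln n}{(n\ln n)^\alpha},\qquad\Var[\hat F]\lesssim\frac1n.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:beta}(a), $\E[Sh(N_i)]=2\sum_{m=1}^Da_m(T_m(p_i)-1)$. By \eqref{eq:T}, $\sum_i|T_m(p_i)-1|\le2(k\wedge m^2)$. Lemma~\ref{lem:series} therefore gives
\[
 |\E\hat F-F_\alpha(P)|\lesssim\sum_{m>D}\frac{k\wedge m^2}{m^{1+2\alpha}}\lesssim\frac{k\wedge(D+1)^2}{(D+1)^{2\alpha}},
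\]
and $(D+1)^2\asymp n\ln n$. For the variance, use \eqref{eq:T}, Lemma~\ref{lem:beta}(a) and $e^{2D^2/n}\le n^{\alpha-1}$ to get
\[
 \|h'\|_\infty\lesssim\sum_{m=1}^Dm^{1-2\alpha}e^{2m^2/n}
 \le e^2\sum_{m\le\sqrt n}m^{1-2\alpha}+n^{\alpha-1}\sum_{m>\sqrt n}m^{1-2\alpha}\lesssim1.
\]
Now Lemma~\ref{lem:beta}(b) and \eqref{eq:var} give $\Var[\hat F]\lesssim1/n$.
\end{proof}

\subsection{Plugin estimator}

\begin{theorem}\label{thm:plugin}
Let $\beta\in(1,2]$, and let $f\in C^1[0,1]$ have a $(\beta-1)$-H\"older derivative. Then $\sum_if(N_i/n)$ estimates $\theta(P;f)$ with risk $O(n^{2-2\beta}+1/n)$.
\end{theorem}

\begin{proof}
The variance is $O(1/n)$ by \eqref{eq:var}. Put $Z_i=N_i/n-p_i$, so that $\E Z_i=0$, $\E|Z_i|\le2p_i$ and $\E Z_i^2\le p_i/n$. A first order Taylor expansion and H\"older's inequality give
\[
 |\E f(N_i/n)-f(p_i)|\lesssim\E|Z_i|^\beta\le(\E|Z_i|)^{2-\beta}(\E Z_i^2)^{\beta-1}\le2p_in^{1-\beta}.
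\]
Summing over $i$ bounds the bias by $O(n^{1-\beta})$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:smooth}]
For Theorem~\ref{thm:main}, use the estimator $A\hat F+\sum_i\psi(N_i/n)$, and apply Theorem~\ref{thm:upper} together with Theorem~\ref{thm:plugin} for $\beta=2$. For Theorem~\ref{thm:smooth}, $\phi'$ is $(\alpha-1)$-H\"older, by Lemma~\ref{lem:reduce} if $\alpha<2$ and by Definition~\ref{def:speed} if $\alpha=2$. Apply Theorem~\ref{thm:plugin} with $\beta=\alpha\ge3/2$.
\end{proof}

\section{Lower Bound Analysis}

The term $1/n$ comes from the usual comparison of two distributions, given in Appendix~\ref{app:twopoint}.

\begin{theorem}\label{thm:twopoint}
Under the assumptions of Theorem~\ref{thm:main} or Theorem~\ref{thm:smooth}, $R^*(n,k;\phi)\gtrsim1/n$.
\end{theorem}

This completes Theorem~\ref{thm:smooth}. It remains to obtain the first term in Theorem~\ref{thm:main}.

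\subsection{Lower Bound on the Bias}

\begin{theorem}\label{thm:bias}
Let $\alpha\in(1,2)$. For large $n$ and all $k\ge2$, every estimator $\hat\theta$ with values in $[0,1]$ satisfies
\[
 \sup_{P\in\M_k}|F_\alpha(P)-\E_P\hat\theta|\gtrsim\frac{k\wedge n\ln n}{(n\ln n)^\alpha}.
\]
\end{theorem}

We first construct the two priors.

\begin{lemma}\label{lem:priors}
Let $\alpha\in(1,2)$. For each integer $L\ge1$ there are random variables $U,V\in[0,1]$ such that
\[
 \E U^j=\E V^j\quad(0\le j\le L),\qquad\E U\le3/L^2,\qquad\E U^\alpha-\E V^\alpha\gtrsim L^{-2\alpha}.
\]
\end{lemma}

\begin{proof}
Consider the unnormalized Fej\'er and Jackson kernels
\[
 G(t)=\frac{\sin^2(Lt/2)}{\sin^2(t/2)}=\sum_{|j|<L}(L-|j|)e^{\mathrm ijt},\qquad G(t)^2=\sum_{|j|<2L}\kappa_je^{\mathrm ijt}.
\]
We have $\kappa_j\ge0$, $\sum_j\kappa_j=G(0)^2=L^4$ and $\kappa_0=\sum_{|j|<L}(L-|j|)^2=(2L^3+L)/3$. The frequencies of $G(t)^2\cos3Lt=\sum_j\kappa_j\cos(3L+j)t$ lie strictly between $L$ and $5L$. Hence
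\[
 G(t)^2\,(1\pm\cos3Lt)/\kappa_0
\]
are probability densities with respect to the uniform law on $[0,\pi]$. Let $U$ and $V$ be distributed as $\sin^2(t/2)$ under the signs $+$ and $-$, respectively. For continuous $f$,
\[
 \E f(U)-\E f(V)=\frac2{\kappa_0}\sum_{|j|<2L}\kappa_j\ip f{T_{3L+j}}.
\]
This vanishes for polynomials of degree at most $L$. For $f(p)=p^\alpha$, Lemma~\ref{lem:series} shows that it is positive and of order $L^{-3}L^4L^{-1-2\alpha}=L^{-2\alpha}$. Finally, $G(t)^2\sin^2(t/2)\le G(t)$ and $G$ has average $L$, so $\E U\le2L/\kappa_0\le3/L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Let $B$ be the supremum in the statement, and set
\[
 L=\lceil4\ln n\rceil,\qquad\Delta=\frac L{12n},\qquad r=(k-1)\wedge nL.
\]
Take $n$ large enough that $\Delta\le1/4$. For $u\in[0,\Delta]^r$ with $\sum_iu_i\le1$, define
\[
 P_u=\Big(u_1,\dots,u_r,1-\sum_iu_i,0,\dots,0\Big),\qquad b(u)=F_\alpha(P_u)-\E_{P_u}\hat\theta.
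\]
Put $b(u)=0$ for the other $u\in[0,\Delta]^r$. Then $|b|\le B$ everywhere.

\textbf{One coordinate.} Let $u_i=x$ vary in $[0,\Delta]$, while the other coordinates are fixed and have sum $s\le1/2$. We claim that, uniformly in those coordinates and in $\hat\theta$,
\begin{equation}\label{eq:one}
 b(u)=x^\alpha+(\text{a polynomial in $x$ of degree at most $L$})+O(\Delta^2).
\end{equation}
Indeed, $F_\alpha(P_u)=x^\alpha+(1-s-x)^\alpha+\text{const}$. The middle term is affine up to $O(\Delta^2)$, because $1-s-x\ge1/4$. Next, $P_u=Q+x\sigma$, where $Q$ is a probability vector and $\|\sigma\|_1=2$. In the polynomial
\[
 \E_{P_u}\hat\theta=\sum_{z\in\{1,\dots,k\}^n}\hat\theta(z)\prod_{l=1}^n\big(Q(z_l)+x\sigma(z_l)\big),
\]
the coefficient of $x^j$ thus has absolute value at most $\binom nj2^j\le(2n)^j/j!$. The terms of degree above $L$ contribute at most
\[
 \sum_{j>L}\frac{(L/6)^j}{j!}\le e^{-L}\sum_{j\ge0}\frac{(eL/6)^j}{j!}\le e^{-L/2}\le n^{-2}\lesssim\Delta^2.
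\]
This proves \eqref{eq:one}.

\textbf{All coordinates.} Take mutually independent copies $U_i,V_i$ of the variables in Lemma~\ref{lem:priors}, and put
\[
 H_i=\Delta\,(U_1,\dots,U_i,V_{i+1},\dots,V_r),\qquad d=\Delta^\alpha(\E U^\alpha-\E V^\alpha)\gtrsim(n\ln n)^{-\alpha}.
\]
The vectors $H_i$ and $H_{i-1}$ differ only in coordinate $i$. Condition on their common coordinates, and call the sum of these $s$. If $s\le1/2$, then \eqref{eq:one} and the matching moments show that $b(H_i)-b(H_{i-1})$ has conditional mean $d+O(\Delta^2)$. Since $\alpha<2$, this is at least $d/2$ for large $n$. If $s>1/2$, the conditional mean is at least $-2B$. As $\E s\le3r\Delta/L^2\le1/4$, Hoeffding's inequality gives, for large $n$,
\[
 \Pr(s>1/2)\le e^{-1/(8r\Delta^2)}\le e^{-18n/L^3}\le\frac1{2nL}\le\frac1{2r}.
\]
Hence $\E b(H_i)-\E b(H_{i-1})\ge d/4-B/r$. Summing over $i=1,\dots,r$ yields $2B\ge rd/4-B$. Thus $B\ge rd/12$, and $r\gtrsim k\wedge n\ln n$.
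\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\tilde\theta$ estimate $\theta(P;\phi)$ with risk $R$. Theorem~\ref{thm:twopoint} gives $R\gtrsim1/n$. This settles bounded $n$, since the claimed rate is at most $2$. By Theorem~\ref{thm:plugin}, the statistic $\big(\tilde\theta-\sum_i\psi(N_i/n)\big)/A$ estimates $F_\alpha$ with risk $O(R+1/n)=O(R)$. Clipping it to $[0,1]$ does not increase its risk, because $F_\alpha\in[0,1]$. Mean squared error is at least squared bias, so Theorem~\ref{thm:bias} gives $R\gtrsim(k\wedge n\ln n)^2/(n\ln n)^{2\alpha}$ for large $n$.
\end{proof}

\section{Discussion}

Each feature of the rate can be read from the series. Removing the bias at frequency $m$ costs a factor of at most $e^{2m^2/n}$, so frequencies up to order $\sqrt{n\ln n}$ are affordable. An omitted frequency contributes $O(a_m(k\wedge m^2))$ to the bias, which explains why the risk stops growing at $k\asymp n\ln n$. The coefficients have one sign, so the priors can collect a whole block of them without cancellation.

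The argument has two limits. The variance bound uses the convergence of $\sum_mm^{1-2\alpha}$, so it does not cover $\alpha\le1$. Also, Lemma~\ref{lem:reduce} uses the fact that the definition in~\cite{FS} has the same constant $W$ on both sides. We make no claim for a definition with two different constants.

\appendix

\section{Proof of Lemma~\ref{lem:series}}\label{app:series}

\begin{proof}
For $m\ge0$, the function $2\sin^{2\alpha+1}(t/2)\cos\big((m+\frac12)t\big)$ vanishes at $0$ and $\pi$. Its derivative is
\[
 \sin^{2\alpha}(t/2)\big[(\alpha-m)\cos mt+(\alpha+m+1)\cos(m+1)t\big].
\]
Integrating gives $a_{m+1}=\frac{m-\alpha}{m+\alpha+1}a_m$. We have $a_0>0$, and the factor is negative for $m=0,1$ and positive afterwards. So $a_m>0$ for $m\ge2$. Summing $\ln(a_{m+1}/a_m)=-(1+2\alpha)/m+O(m^{-2})$ gives $a_m\asymp m^{-1-2\alpha}$. The cosine series $a_0+2\sum_{m\ge1}a_m\cos mt$ of the continuous function $\sin^{2\alpha}(t/2)$ therefore converges uniformly to it. Subtract its value at $t=0$.
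\end{proof}

\section{Proof of Lemma~\ref{lem:beta}}\label{app:beta}

\begin{proof}
(a) Put $w_j(p)=\binom njp^j(1-p)^{n-j}$. The density of $Y_j$ with respect to $\rho$ is $w_j/\ip{w_j}1$. Hence the operator
\[
 Mf(p):=\E[Sf(N)]=\sum_{j=0}^n\frac{\ip{w_j}f}{\ip{w_j}1}\,w_j(p)
\]
satisfies $\ip{Mf}g=\ip f{Mg}$. The beta and binomial moments are
\[
 \E Y_j^m=\prod_{i=1}^m\frac{j+i-\frac12}{n+i},\qquad\E\binom Nm=\binom nmp^m.
\]
The first is a polynomial of degree $m$ in $j$. Expanding it in $\binom j0,\dots,\binom jm$ shows that $M$ sends $p^m$ to $\lambda_mp^m$ plus terms of lower degree. Thus $MT_m-\lambda_mT_m$ has degree below $m$. It is also orthogonal to every polynomial $q$ of degree below $m$, since $\ip{MT_m}q=\ip{T_m}{Mq}=0$. So it is zero. For $m\le n/2$,
\[
 \frac1{\lambda_m}=\prod_{i=1}^m\Big(1+\frac m{n-m+i}\Big)\le\Big(1+\frac{2m}n\Big)^m\le e^{2m^2/n}.
\]

(b) Let $(\xi,\eta,\zeta)\sim\mathrm{Dirichlet}(j+\frac12,\,1,\,n-j-\frac12)$. Then $\xi$ has the law of $Y_j$ and $\xi+\eta$ has the law of $Y_{j+1}$. Hence $|Sf(j+1)-Sf(j)|\le\|f'\|_\infty\E\eta=\|f'\|_\infty/(n+1)$.
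\end{proof}

\section{Proof of Lemma~\ref{lem:reduce}}\label{app:reduce}

\begin{proof}
Since $\alpha<\ell$, the derivative $\phi^{(\ell)}$ has no zero on some interval $(0,p_0)$ with $p_0<1$. Derivatives have the intermediate value property, so it has a constant sign $\epsilon\in\{-1,1\}$ there. By Definition~\ref{def:speed}, $\phi^{(\ell)}(p)-\epsilon Wp^{\alpha-\ell}$ is bounded on $(0,p_0)$. On $[p_0,1)$ both of its terms are bounded. Put
\[
 A=\frac{\epsilon W}{\alpha(\alpha-1)\cdots(\alpha-\ell+1)},\qquad\psi(p)=\phi(p)-Ap^\alpha.
\]
Then $\psi^{(\ell)}$ is bounded on $(0,1)$. By the mean value theorem, so is every lower derivative.
\end{proof}

\section{Proof of Theorem~\ref{thm:twopoint}}\label{app:twopoint}

\begin{proof}
We first find $P\in\M_k$ with $p_1,p_2>0$ and $\phi'(p_1)\ne\phi'(p_2)$, where $p_1,p_2$ depend only on $\phi$. If $\alpha<2$, Lemma~\ref{lem:reduce} shows that $\phi'(p)-\phi'(1-p)$ has unbounded derivative near $0$. It is therefore nonzero at some $p\in(0,1)$, and we take $P=(p,1-p,0,\dots,0)$. If $\alpha=2$, choose $x,y\in(0,1)$ with $\phi'(x)\ne\phi'(y)$, and choose $0<z<1-\max\{x,y\}$. After possibly exchanging $x$ and $y$, we have $\phi'(x)\ne\phi'(z)$. Take $P=(x,z,1-x-z,0,\dots,0)$.

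Let $Q=P+n^{-1/2}(1,-1,0,\dots,0)$. For large $n$, we have $Q\in\M_k$ and $|\theta(Q)-\theta(P)|\gtrsim n^{-1/2}$. The likelihood ratio $\Lambda=dQ^n/dP^n$ satisfies
\[
 \E_P\Lambda^2=\Big(1+\frac{p_1^{-1}+p_2^{-1}}n\Big)^n\lesssim1.
\]
If $\hat\theta$ has risk $R$, the triangle and Cauchy--Schwarz inequalities give
\[
 |\theta(Q)-\theta(P)|\le\E_Q|\hat\theta-\theta(Q)|+\E_P\big[\Lambda\,|\hat\theta-\theta(P)|\big]\lesssim\sqrt R.
\]
Thus $R^*\gtrsim1/n$ for large $n$. The remaining $n$ follow because $R^*$ is nonincreasing in $n$.
\end{proof}

\end{document}
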